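\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The lower central series of Mikhailov's group]{The lower central
series of Mikhailov's one-relator group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mikhailov's theorem that the lower
central series of $\langle a,b\mid a^{b^2}=aa^{3b}\rangle$ has length
$\omega^2$.
\end{abstract}
\maketitle

\section{Introduction}
The transfinite lower central series of a group $G$ starts at
$\gamma_1(G)=G$, continues by $\gamma_{\tau+1}(G)=[\gamma_\tau(G),G]$, and
takes intersections at limit ordinals. Its {\it length} is the first $\tau$
with $\gamma_\tau(G)=\gamma_{\tau+1}(G)$. The length can exceed $\omega$ for
finitely presented groups (J.~Levine \cite{Levine}), and even for 3-manifold
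groups (T.~Cochran and K.~Orr \cite{CO}).

G.~Baumslag \cite{Baumslag} asked whether it is less than $\omega^2$ for
every one-relator group. R.~Mikhailov \cite{Mik} found the counterexample
$$
G=\langle a,b\mid a^{b^2}=aa^{3b}\rangle .
$$
Here $u^v=v^{-1}uv$, $a^{3b}=(a^3)^b$ and $[u,v]=u^{-1}u^v$. With $x=a$ and
$y=a^b$, the presentation becomes
$$
G=\langle x,y,b\mid x^b=y,\ y^b=xy^3\rangle .
$$
Since $y,xy^3$ is a basis of the free group $F=F(x,y)$, we have
$G=F\rtimes\langle b\rangle$.

\begin{theorem}[Mikhailov]\label{main}
The length of the lower central series of $G$ is exactly $\omega^2$.
\end{theorem}

The upper bound in \cite{Mik} identifies the lower central factors of $F$
with Lie powers by the Magnus--Witt theorem, embeds these in tensor powers,
and applies a criterion for residual nilpotence derived from the Krull
intersection theorem. The lower bound uses commutator identities to show that
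$[x,y]$ is generalized torsion for two different primes. V.~Bardakov,
O.~Bryukhanov and M.~Neshchadim \cite{BBN} developed the tensor power method
further, and showed that every group $F_2\rtimes\mathbb Z$ has length $2$,
$\omega$ or $\omega^2$.

The proof below needs none of these tools. For the upper bound, we write
Magnus's power series expansion \cite{Magnus} in variables for which
commutation with an element of $G$ just multiplies each leading coefficient
by a number. The lower central factors of $F$ never have to be determined.
For the lower bound, the torsion calculations are replaced by the fact that a
matrix of trace $1$ is not nilpotent over any field.

Three ideas are retained from \cite{Mik}: descending a filtration of $F$ by
one step for every $\omega$ terms, multiplying conjugate quadratic
irrationals, and taking commutators inside $\gamma_\omega(G)$ at the end (for
the last, see also \cite[Section 2]{BBN}). Leading terms of Magnus expansions
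and eigenvectors of the monodromy are familiar from the construction of
invariant orderings of free groups \cite{BRW,PR}.

\section{Proof of Theorem \ref{main}}
Let $\alpha=\frac{3+\sqrt{13}}2$ and $\beta=\frac{3-\sqrt{13}}2$ be the roots
of $t^2=1+3t$. Then $\alpha>3$ and $\alpha\beta=-1$, so both roots are units
of the ring $R=\mathbb Z[\alpha]=\mathbb Z[\beta]$. Let $r\mapsto\bar r$ be
the automorphism of $R$ that exchanges them. The norm $r\bar r$ is
multiplicative, takes integer values, and vanishes only for $r=0$.

\begin{lemma}\label{norm}
If $\lambda=\alpha^i\beta^j$ with $i,j\geq 0$, then
$\bigcap_{k\geq1}(\lambda-1)^kR=0$.
\end{lemma}
\begin{proof}
The norm of an element of the intersection is divisible by every power of the
integer $d=(\lambda-1)(\bar\lambda-1)$, so it suffices to show that
$d\neq\pm1$. If $i=j$, then $\lambda=\pm1$ and $d$ is $0$ or $4$. Otherwise
one of $|\lambda|=\alpha^{i-j}$ and $|\bar\lambda|=\alpha^{j-i}$ is greater
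than $3$ and the other is less than $\frac13$, so $|d|>2\cdot\frac23>1$.
\end{proof}

From now on $\gamma_\tau$ stands for $\gamma_\tau(G)$, and a prime denotes
the commutator subgroup.

\medskip\noindent{\it The upper bound.}
In the algebra of real formal power series in non-commuting variables $X,Y$,
put
$$
A=X+Y,\qquad B=\alpha X+\beta Y .
$$
This is an invertible linear change of variables. Define a homomorphism $\mu$
from $F$ to the group of series with constant term $1$ by
$$
\mu(x)=1+A,\qquad \mu(y)=1+B .
$$
It is injective, by Magnus's argument: if $w$ is an alternating product of
powers of $x$ and $y$ with non-zero exponents $e_1,\dots,e_s$, then the
corresponding alternating monomial of degree $s$ in $A,B$ has coefficient
$e_1\cdots e_s\neq0$ in $\mu(w)$. In the variables $X,Y$, all coefficients of
$\mu(w)$ lie in $R$, since the inverses of $1+A$ and $1+B$ are geometric
series.

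For $n\geq1$, let $D_n$ be the subgroup of those $w\in F$ for which
$\mu(w)-1$ has no terms of degree less than $n$. Then $D_1=F$ and
$\bigcap_nD_n=1$. For $w\neq1$, call the non-zero homogeneous component of
least degree in $\mu(w)-1$ the {\it leading form} of $w$.

Conjugating $w$ by an element of $F$ does not change its leading form.
Conjugating $w$ by $b$ changes $\mu(w)$ by the substitution
$$
A\mapsto B,\qquad B\mapsto(1+A)(1+B)^3-1=A+3B+(\text{terms of degree}\geq2).
$$
Since $B=\alpha X+\beta Y$ and $A+3B=\alpha^2X+\beta^2Y$, the linear part of
this substitution is the invertible map
\begin{equation}\label{diag}
X\mapsto\alpha X,\qquad Y\mapsto\beta Y .
\end{equation}
The non-linear terms only raise degrees. Hence the leading form of $w^b$ is
obtained from that of $w$ by (\ref{diag}). In particular the two forms have
the same degree, so each $D_n$ is normal in $G$.

We claim that, for every ordinal $\tau$ and every $n\geq 1$,
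\begin{equation}\label{step}
\gamma_\tau\subseteq D_n\quad\Longrightarrow\quad
\gamma_{\tau+\omega}\subseteq D_{n+1}.
\end{equation}
Fix a monomial of degree $n$, with $i$ letters $X$ and $j$ letters $Y$, and
put $\lambda=\alpha^i\beta^j$. For $w\in D_n$, let $c(w)$ be the coefficient
of this monomial in $\mu(w)$. Then $c\colon D_n\to(R,+)$ is a homomorphism,
it is invariant under conjugation by $F$, and $c(w^b)=\lambda c(w)$ by
(\ref{diag}). Therefore
$$
c([w,g])=(\lambda^e-1)\,c(w)\qquad
\text{for } w\in D_n,\ g\in Fb^e,\ e\in\mathbb Z .
$$
As $\lambda$ is a unit of $R$, every $\lambda^e-1$ lies in $(\lambda-1)R$. So
if $\gamma_\tau\subseteq D_n$, induction on $k$ gives
$c(\gamma_{\tau+k})\subseteq(\lambda-1)^kR$ for all finite $k\geq1$, and
$c(\gamma_{\tau+\omega})=0$ by Lemma~\ref{norm}. The monomial was arbitrary,
so (\ref{step}) holds.

Starting from $\gamma_2\subseteq F=D_1$, we obtain
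$\gamma_{\omega n}\subseteq D_{n+1}$ for all $n\geq1$. Hence
\begin{equation}\label{upper}
\gamma_{\omega^2}=1 .
\end{equation}

\medskip\noindent{\it The lower bound.}
Let $K$ be the image of $F$ in a nilpotent quotient of $G$. Suppose that the
two-generator abelian group $K/K'$ is not cyclic. Then, for some prime $p$,
the images of $x,y$ form a basis of the $\mathbb F_p$-space $K/K'K^p$. On
this space $v\mapsto[v,b]$ is a nilpotent linear map. But its matrix is
$$
\begin{pmatrix}0&1\\1&3\end{pmatrix}-\begin{pmatrix}1&0\\0&1\end{pmatrix},
$$
which has trace $1$, a contradiction. So $K/K'$ is cyclic. Then
$K/\gamma_3(K)$ is cyclic modulo its centre, hence abelian. Thus
$K'=\gamma_3(K)$, and $K'=1$ because $K$ is nilpotent. This proves that
\begin{equation}\label{lower}
F'\subseteq\gamma_\omega .
\end{equation}

In any group, $[\gamma_\tau,\gamma_k]\subseteq\gamma_{\tau+k}$ for all $\tau$
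and all finite $k\geq1$. Indeed, the case $k=1$ is the definition, and the
inductive step is the three subgroups lemma:
$$
[\gamma_\tau,[\gamma_k,G]]\subseteq
[[\gamma_\tau,\gamma_k],G]\,[[\gamma_\tau,G],\gamma_k]
\subseteq\gamma_{\tau+k+1}.
$$
Intersecting over $k$ gives
$[\gamma_\tau,\gamma_\omega]\subseteq\gamma_{\tau+\omega}$. By (\ref{lower})
and induction on $n$,
$$
\gamma_n(F')\subseteq\gamma_{\omega n}\qquad(n\geq1).
$$
The group $F'$ is not nilpotent, since $F$ maps onto the non-solvable group
$S_5$. So $\gamma_{\omega n}\neq1$ for every $n$, and hence
$\gamma_\tau\neq1$ for every $\tau<\omega^2$. If
$\gamma_\tau=\gamma_{\tau+1}$ for such a $\tau$, the series would be constant
and non-trivial from $\tau$ on, contrary to (\ref{upper}). The length is
therefore exactly $\omega^2$. \qed

\begin{remark}
The argument applies to $\langle a,b\mid a^{b^2}=aa^{mb}\rangle$ for every
odd $m\geq3$; these groups belong to the class studied in \cite{BBN}. For the
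upper bound, take $\alpha>3$ and $\beta=-1/\alpha$ to be the roots of
$t^2=1+mt$, which are irrational. In the lower bound, the matrix has trace
$m-2$ and determinant $-m$. These are coprime, so the matrix is not nilpotent
modulo any prime.
\end{remark}

\end{document}
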